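\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\KR}{\mathsf{KR}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Optimal convergence of the semaphore formula]{Optimal convergence of the semaphore formula for finite Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rhodes and Schilling express the stationary distribution of a finite Markov chain as a series over a semaphore code if the minimal ideal of the underlying semigroup is left zero, and as a limit of such series otherwise. We use one series that is valid for every irreducible chain, and we determine its worst-case rate of convergence up to an absolute constant. If there are $n$ states and every generator has probability at least $p\le 1/2$, then the code words have mean length $O(p^{-(n-1)})$. This order is attained for all $n$ and $p$. Equivalently, a product of independent, identically distributed maps of an $n$-element set reaches its minimal rank in expected time $O(p^{-(n-1)})$. The same optimal bound holds for the mixing time of the Karnofsky--Rhodes expansion of an aperiodic walk whose minimal left ideals have at most $n$ elements. Without this restriction the mixing time can be as large as $\exp(\kappa n^{4/3})$, and the limit formula converges just as slowly.
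\end{abstract}

\maketitle

\section{Introduction}

In the Tsetlin library, a randomly requested book is moved to the front of a shelf. Someone who reads the list of requests backwards in time knows the order of the shelf once all books but one have appeared. The stationary probability of an arrangement is therefore a sum over the shortest lists that force it, and the typical length of these lists tells us how much of the sum matters. This is an instance of coupling from the past~\cite{PW}.

Rhodes and Schilling~\cite{RS} extended this picture to a chain driven by any finite semigroup $S$ with generators $A$ and probabilities $x_a$. The lists become the words of the semaphore code $\mathcal S$, which enter the minimal ideal $K(S)$ with their last letter. If $K(S)$ is left zero, the stationary distribution $\Psi$ is a series over $\mathcal S$ \cite[Theorem~2.12]{RS}. Otherwise they adjoin a zero $\square$ and let its probability $x_\square$ tend to $0$ \cite[Corollary~2.33]{RS}. The series are summed by means of loop graphs in~\cite{RSnormal}.

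The speed of the method is governed by the length $\tau$ of a random code word. With $p=\min x_a$, the estimate in \cite[Section~2.10]{RS} contains the factor $p^{-\ell}$, where $\ell$ is the largest distance between transition edges in the McCammond expansion. This is efficient for the Tsetlin library. For a chain with $n$ states, however, $\ell$ can be of order $n!$, for instance if $A$ consists of the adjacent transpositions and a non-invertible map. In~\cite{RSmixing}, the mean and the tail of $\tau$ are extracted from the rational expression for $\Psi$ when $K(S)$ is left zero; this requires computing that expression for the chain at hand. Recently Rhodes~\cite[Section~5.1]{Rhodes} proposed a conjectural mixing bound for general $K(S)$, again in terms of $\tau$. When $S$ contains a constant map, $\tau$ is the time a random input needs to synchronize an automaton. Gusev~\cite{Gusev} gave automata with $n$ states, one of them a sink, for which $\E\tau=2^{n-1}$ at $p=1/2$. The best general upper bound known to us comes from merging one pair of states at a time, and is $O(np^{-\binom n2})$.

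We close this gap. Let $r$ be the least rank of an element of $S$ on the state space $\Omega$. Theorem~\ref{theorem.main} states that every irreducible chain satisfies
\[
 \Psi_\omega=\frac1r\sum_{s\in\mathcal S,\ \omega\in s\Omega}\ \prod_{a\in s}x_a,
 \qquad
 \sum_{s\in\mathcal S,\ |s|>t}\ \prod_{a\in s}x_a\le 2\exp(-p^{n-1}t/C),
\]
with an absolute constant $C$, and that the rate $p^{n-1}$ is optimal for every $n$ and $p$. There is no condition on $K(S)$ and no limit. In particular, fair coin tosses synchronize every synchronizing two-letter automaton with $n$ states in expected time $O(2^n)$. The identity is a form of the classical description of invariant measures on a minimal ideal (see~\cite{HM,Yano}). The new result is the estimate.

As a consequence, we obtain the optimal mixing time bound $O(p^{-(n-1)})$ for the Karnofsky--Rhodes expansion, for a class of chains that includes all irreducible chains with left zero minimal ideal (Theorem~\ref{theorem.mixing}). This bound does not extend to all semigroups. There are examples with $p=1/4$ whose mixing time is at least $\exp(\kappa n^{4/3})$ (Theorem~\ref{theorem.slow}). For these, $x_\square$ must be as small as $\exp(-\kappa n^{4/3})$ before the limit formula becomes accurate, so removing the limit is necessary for the optimal rate. Our constant $C$ is very large, and we do not determine its best value or the exact worst case of the unrestricted mixing time.

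Two older ideas enter the proof. One is the dimension argument of Pin~\cite{Pin}, later combined with averaging by Kari~\cite{Kari} and Steinberg~\cite{Steinberg}. The other is Friedman's theorem that all fibers of a map of minimal rank have the same stationary mass~\cite{Friedman}. Pin's argument lowers the rank by inserting a word of length less than $n$ between two copies of a given word. Repeating this for random words multiplies the waiting times and again produces an exponent of order $n^2$. We use an approximate form of Friedman's theorem at non-minimal ranks, together with a martingale inequality, to make the exponential waiting times add.

Section~\ref{section.walks} contains the general theory. After fixing notation (Section~\ref{section.codes}), we state the main theorem (Section~\ref{section.stationary}). Its proof uses hitting time estimates (Section~\ref{section.hitting}), times at which the rank is nearly constant (Section~\ref{section.plateau}), and an induction on the codimension of a subspace (Sections~\ref{section.halving} and~\ref{section.proof}). Mixing times are treated in Section~\ref{section.mixing}. Section~\ref{section.examples} gives the extremal chains and the slowly mixing examples.

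\section{Random walks and the minimal ideal}
\label{section.walks}

Throughout, $\Omega$ is a set with $n$ elements, and $S$ is a semigroup of maps $\Omega\to\Omega$, composed from right to left, with generating set $A$. The generators have probabilities $x_a\ge p$, where $0<p\le1/2$. If $|A|\ge2$, one may take $p=\min x_a$.

\subsection{Markov chains and semaphore codes}
\label{section.codes}

For a word $w=a_1\cdots a_t$, let $x^w=x_{a_1}\cdots x_{a_t}$, and let $[w]_S$ be its value in $S$. Words act linearly on $\mathbb R^\Omega$ by
\[
 (wy)(\omega)=\sum_{\omega'\,:\,w\omega'=\omega}y(\omega').
\]
This action preserves nonnegativity, integrality and the sum of the coordinates. It does not increase the $\ell^1$-norm, which we denote by $\|\cdot\|$. The rank of the linear map $w$ is $\rk w=|w\Omega|$. The chain on $\Omega$ has transition matrix $\T=\sum_a x_a a$, and it is irreducible if and only if $S$ is transitive.

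In any action of a finite semigroup on a finite set, the elements of minimal rank form an ideal, so they include the minimal ideal. On $\Omega$ the converse holds too. Indeed, let $u\in S$ have the minimal rank $r$ and let $v\in K(S)$. Then $uv$ permutes $u\Omega$, so $u=(uv)^ju\in K(S)$ for some $j\ge1$.

\begin{definition}
The \emph{semaphore code} $\mathcal S$ is the set of words in $A^+$ with value in $K(S)$ that have no proper nonempty prefix with this property. Let $a_1,a_2,\ldots$ be independent letters with law $(x_a)$. We call $X_t=a_1\cdots a_t$ a \emph{random word} of length $t$, and set
\[
 \tau=\min\{t\ge1\mid [X_t]_S\in K(S)\}.
\]
\end{definition}

For $t,t'\ge1$ we have
\begin{equation}
\label{equation.tail}
 \Pr(\tau>t)=\Pr(\rk X_t>r),\qquad \Pr(\tau>t+t')\le\Pr(\tau>t)\Pr(\tau>t').
\end{equation}
Hence $\tau$ is almost surely finite. Also $\Pr(X_\tau=s)=x^s$ for $s\in\mathcal S$.

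A \emph{transition edge} of the right Cayley graph of $(S,A)$ is an edge between different strongly connected components. The \emph{Karnofsky--Rhodes expansion} $\KR(S,A)$ is the quotient of $A^+$ that identifies two words if their paths from the adjoined identity have the same endpoint and the same transition edges \cite[Section~2.4]{RS}. No transition edge starts in $K(S)$. Therefore
\begin{equation}
\label{equation.KR}
 \text{if $[u]_S\in K(S)$, then $[uv]_{\KR}$ depends only on $u$ and $[v]_S$.}
\end{equation}
Moreover, for such a $u$ and any $v$, there is a $v'$ with $[uvv']_S=[u]_S$, and then $[uvv']_{\KR}=[u]_{\KR}$. So $[u]_{\KR}$ lies in the minimal ideal of $\KR(S,A)$.

We write $\mathcal M(S,A)$ and $\mathcal M(\KR(S,A))$ for the irreducible chains given by left multiplication on a minimal left ideal of $S$ and of $\KR(S,A)$, respectively.

\subsection{The stationary distribution}
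\label{section.stationary}

The same code gives the stationary distributions of all three chains.

\begin{proposition}
\label{proposition.formula}
Let $Z$ be a minimal left ideal of $S$ or of $\KR(S,A)$, or let $Z=\Omega$ if $S$ is transitive. Let $r_Z$ be the minimal rank of a word acting on $Z$. The chain on $Z$ has stationary distribution
\begin{equation}
\label{equation.formula}
 \Psi_z=\frac1{r_Z}\sum_{s\in\mathcal S,\ z\in sZ}x^s\qquad(z\in Z).
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi(u)$ be the indicator vector of $uZ$, let $\mu_t=\E\chi(X_t)$, and let $\T$ be the transition matrix on $Z$. Coordinatewise, $\chi(ua)\le\chi(u)$ and $\chi(au)\le a\chi(u)$. Thus
\begin{equation}
\label{equation.mu}
 \mu_{t+1}\le\mu_t,\qquad \mu_{t+1}\le\T\mu_t.
\end{equation}
The word $X_\tau$ has rank $r_Z$ on $Z$, so $X_tZ=X_\tau Z$ for $t\ge\tau$. Hence $\mu_t$ converges to $\mu=\E\chi(X_\tau)$, and $\mu\le\T\mu$. Both sides have coordinate sum $r_Z$, so $\mu=\T\mu$ and $\Psi=\mu/r_Z$.
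\end{proof}

If $K(S)$ is left zero, then $r_Z=1$ and \eqref{equation.formula} is the formula of~\cite{RS}. In general $sZ$ depends only on $[s]_{\KR}$. The terms can therefore still be grouped by normal forms and summed as in~\cite{RS,RSnormal}.

\begin{theorem}
\label{theorem.main}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item For every $(S,A)$, transitive or not, and every $t\ge0$,
\[
 \E\tau\le Cp^{-(n-1)},\qquad \Pr(\tau>t)\le2\exp(-p^{n-1}t/C).
\]
\item For each chain in Proposition~\ref{proposition.formula}, the terms of \eqref{equation.formula} with $|s|\le t$ give $\Psi$ with $\ell^1$-error at most $2\exp(-p^{n-1}t/C)$.
\end{enumerate}
These bounds are optimal up to the value of $C$. For all $n\ge2$ and $0<p\le1/2$, there is an irreducible aperiodic chain with two generators for which $\Pr(\tau>t)\ge(1-p^{n-1})^t$ for all $t$, and hence $\E\tau\ge p^{-(n-1)}$.
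\end{theorem}

Each code word $s$ contributes total mass $x^s$ to \eqref{equation.formula}. The error in (2) is therefore exactly $\Pr(\tau>t)$, and (2) follows from (1). Optimality is shown in Section~\ref{section.ladder}. We now prove (1).

In Sections~\ref{section.hitting}--\ref{section.halving}, we assume that $S$ is transitive. The symbols $\Psi$, $\chi$ and $\mu_t$ refer to $Z=\Omega$.

\subsection{Hitting times}
\label{section.hitting}

The first lemma is standard and does not use transitivity.

\begin{lemma}
\label{lemma.run}
Let the letters act on a set $Z$. Suppose that every point of $Z$ is sent into $Z_0\subseteq Z$ by some word of length at most $d$. Then, from any starting point, the chain hits $Z_0$ in expected time at most $2p^{-d}$.
\end{lemma}

\begin{proof}
At each point outside $Z_0$, mark a letter that decreases the distance to $Z_0$. It is drawn with probability at least $p$. So the hitting time is stochastically dominated by the waiting time for $d$ consecutive successes in Bernoulli trials with parameter $p$. The latter has mean $p^{-1}+\cdots+p^{-d}\le2p^{-d}$.
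\end{proof}

\begin{lemma}
\label{lemma.invariant}
If $y\in\mathbb R^\Omega$ has coordinate sum zero, then $\|y\|\le2p^{-n/2}\|y-\T y\|$.
\end{lemma}

\begin{proof}
After changing the sign of $y$, we may assume that $B=\{\omega\mid y(\omega)>0\}$ has at most $n/2$ elements. Let $h(\omega)$ be the expected time to hit $\Omega\setminus B$ from $\omega$. Then $h=0$ outside $B$, and $h(\omega)-\sum_ax_ah(a\omega)=1$ on $B$. Transitivity and Lemma~\ref{lemma.run} give $0\le h\le2p^{-n/2}$. The positive part $y^+$ satisfies $y^+-\T y^+\le y-\T y$ on $B$. Therefore
\[
 \tfrac12\|y\|=\|y^+\|=\langle h,y^+-\T y^+\rangle
 \le2p^{-n/2}\|(y-\T y)^+\|=p^{-n/2}\|y-\T y\|.\qedhere
\]
\end{proof}

\begin{definition}
A subspace $W\subseteq\mathbb R^\Omega$ is \emph{terminal} if every word $u$ with $uW=0$ has rank $r$.
\end{definition}

A subspace that contains a terminal subspace is terminal. The next lemma is a probabilistic version of Pin's dimension argument.

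\begin{lemma}
\label{lemma.span}
Let $z_0\in\mathbb R^\Omega$ be nonnegative and nonzero, and let $b_1,b_2,\ldots$ be independent random letters. Put $z_j=b_j\cdots b_1z_0$ and $W_j=\operatorname{span}\{z_i-z_0\mid i\le j\}$. For $\ell\ge1$, the first time at which $W_j$ is terminal or has dimension at least $\ell$ has mean at most $4p^{-\ell}$.
\end{lemma}

\begin{proof}
Let $W$ be a non-terminal subspace of dimension $d$, and let $y\in z_0+W$ be nonnegative and nonzero. We claim that some word of length at most $d+1$ sends $y$ outside $z_0+W$.

Suppose not. Then the affine hulls $H_i$ of $\{wy\mid |w|\le i\}$, for $0\le i\le d+1$, all lie in $z_0+W$. So $H_i=H_{i+1}$ for some $i\le d$, and this $H_i$ is invariant under all letters. Hence $wy-y\in W$ for every word $w$. If $uW=0$, then $uwy=uy$ for every $w$. By transitivity, every point of $u\Omega$ lies in the support of some $uwy$, so the support of $uy$ is $u\Omega$. Taking $w$ of rank $r$ shows that this support has at most $r$ points. Thus $W$ is terminal, a contradiction.

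By the claim and Lemma~\ref{lemma.run}, a non-terminal $W_j$ of dimension $d$ grows after an expected time of at most $2p^{-(d+1)}$. Summing over $0\le d<\ell$ gives the bound.
\end{proof}

\subsection{Plateaus of the rank}
\label{section.plateau}

Define
\[
 \rho(t)=\E\rk X_t,\qquad \delta(t)=\E\|\rho(t)X_t\Psi-\chi(X_t)\|.
\]
The coordinates of $X_t\Psi$ are the stationary masses of the fibers of $X_t$. So $\delta(t)$ is small when the nonempty fibers have nearly equal mass.

The function $\rho$ is nonincreasing. It is also convex, as one sees by taking expectations in the Frobenius rank inequality $\rk(aub)+\rk u\ge\rk(au)+\rk(ub)$. In particular, $\rho(t)-\rho(t+1)\le n/t$.

\begin{lemma}
\label{lemma.delta}
Let $1\le t\le t'$.
\begin{enumerate}
\item We have $\delta(t)\le2(\rho(t)-\rho(2t))+4np^{-n/2}/t$.
\item If $\rho(t)\le\frac32\rho(t')$, then $\rho(t)-\rho(t')\le\delta(t)+\frac32\delta(t')$.
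\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{equation.mu}, both $\mu_t$ and $\T\mu_t$ are at distance $\rho(t)-\rho(t+1)$ from $\mu_{t+1}$. So $\|\mu_t-\T\mu_t\|\le2n/t$, and Lemma~\ref{lemma.invariant} gives
\[
 \|\mu_t-\rho(t)\Psi\|\le4np^{-n/2}/t.
\]
Let $u,v$ be independent random words of length $t$. Both $u\chi(v)$ and $\chi(u)$ dominate $\chi(uv)$, so
\[
 \|u\chi(v)-\chi(u)\|\le\rk u+\rk v-2\rk(uv).
\]
Averaging over $v$, using the convexity of the norm, and then over $u$, we get $\E\|u\mu_t-\chi(u)\|\le2(\rho(t)-\rho(2t))$. Since $u$ does not increase norms, (1) follows.

(2) Write a random word of length $t'$ as $uv$ with $|v|=t$. Put $\lambda=\rho(t)/\rho(t')\in[1,\frac32]$. Then
\[
 u\chi(v)-\lambda\chi(uv)=u\bigl(\chi(v)-\rho(t)v\Psi\bigr)+\lambda\bigl(\rho(t')uv\Psi-\chi(uv)\bigr).
\]
The vector $u\chi(v)$ is integral, and $\lambda$ has distance $\lambda-1$ from $\mathbb Z$. So the left side has norm at least $(\lambda-1)\rk(uv)$. Now take expectations.
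\end{proof}

\begin{proposition}
\label{proposition.plateau}
If $t\ge32np^{-n/2}$ and $\rho(t)\le R$, there is an integer $\sigma$ with
\[
 t\le\sigma\le2^{80\sqrt R}\,t\qquad\text{and}\qquad\delta(\sigma)\le\tfrac14.
\]
\end{proposition}

\begin{proof}
Put $h=\lceil6\sqrt R\rceil\le7\sqrt R$, $\rho_j=\rho(2^jt)$ and $D_j=\rho_j-\rho_{j+1}$. Suppose that $\delta(2^jt)>1/4$ for all $0\le j<2h$. We show that $\rho_{2h}<2R/3$.

For these $j$, Lemma~\ref{lemma.delta}(1) gives $\delta(2^jt)\le2D_j+1/8$. Hence $D_j>1/16$ and $\delta(2^jt)\le4D_j$. If $\rho_{2h}\ge2R/3$, then $\sum_{j<2h}D_j\le R/3$, so $D_i+D_{i+h}\le R/(3h)$ for some $i<h$. Lemma~\ref{lemma.delta}(2) then yields
\[
 \frac h{16}<\rho_i-\rho_{i+h}\le6(D_i+D_{i+h})\le\frac{2R}h,
\]
which contradicts $h^2\ge36R$.

As long as no suitable $\sigma$ has been found, we may thus repeat the argument with $(2^{2h}t,2R/3)$ in place of $(t,R)$. This process stops because $\rho\ge1$. The total number of doublings is at most $14\sqrt R\sum_{i\ge0}(2/3)^{i/2}<80\sqrt R$.
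\end{proof}

\subsection{Halving the codimension}
\label{section.halving}

Our induction keeps track of a fixed subspace that most long words of non-minimal rank annihilate. In this way the multiplicative loss in each step depends on the codimension of that subspace, and not on $n$.

\begin{definition}
Let $k\ge r$ be an integer. A time $t\ge0$ is \emph{$k$-admissible} if $\rho(t)\le k+2$ and there is a subspace $V\subseteq\mathbb R^\Omega$ of codimension at most $k$ such that
\begin{equation}
\label{equation.admissible}
 \Pr(\rk X_t>r\text{ and }X_tV\ne0)\le\frac1{2k}.
\end{equation}
\end{definition}

Both conditions persist when $t$ increases, as one sees by adding letters on the left. If $k\ge n$, then $t=0$ is $k$-admissible with $V=0$. Since $X_tV=0$ forces $\rk X_t\le k$, condition \eqref{equation.admissible} implies
\begin{equation}
\label{equation.rank}
 \Pr(\rk X_t>k)\le\frac1{2k}.
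\end{equation}

\begin{proposition}
\label{proposition.halving}
There is an absolute constant $\beta$ such that, if $r\le k<n$ and $t_0$ is $2k$-admissible, then some $k$-admissible time is at most
\[
 2^{\beta\sqrt k}\bigl(t_0+np^{-n/2}+p^{-(n-k)}\bigr).
\]
\end{proposition}

\begin{proof}
Let $V$ be a subspace showing that $t_0$ is $2k$-admissible. Note that $\rho(t_0)\le4k$.

\smallskip
\emph{Step 1: choice of times.}
By Proposition~\ref{proposition.plateau}, there is a $\sigma$ with
\[
 t_0\le\sigma\le2^{160\sqrt k}\bigl(t_0+\lceil32np^{-n/2}\rceil\bigr),\qquad\delta(\sigma)\le\tfrac14.
\]
Put $L=\lceil8p^{-(n-k)}\rceil$ and $m=2^{22}k^7$. Because $\T\Psi=\Psi$, the probability vectors $X_j\Psi$ form a martingale. So $q(j)=\E\|X_j\Psi\|_2^2$ is nondecreasing with values in $[0,1]$, and
\[
 \E\|X_{j'}\Psi-X_j\Psi\|_2^2=q(j')-q(j)\qquad(j\le j').
\]
On one of the intervals $[i(\sigma+L),(i+1)(\sigma+L)]$ with $1\le i\le m$, the function $q$ increases by at most $1/m$. Write this interval as $[t-L,t+\sigma]$. Then
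\begin{equation}
\label{equation.times}
 t-L\ge t_0,\qquad t+\sigma\le(m+1)(\sigma+L),\qquad q(t+\sigma)-q(t-L)\le1/m.
\end{equation}
The time $t+\sigma$ satisfies the required bound for a suitable absolute $\beta$. It remains to show that it is $k$-admissible.

Take random words $u$ and $v$ of lengths $t$ and $\sigma$, and random letters $b_1,b_2,\ldots$, all independent. Set
\[
 \nu_j=b_j\cdots b_1v\Psi,\qquad z_j=b_j\cdots b_1\chi(v),\qquad W_j=\operatorname{span}\{z_i-z_0\mid i\le j\}.
\]
Stopping times refer to the filtration generated by $(v,b_1,\ldots,b_j)$, for $j\ge0$.

\smallskip
\emph{Step 2: every stopping time $J\le L$ satisfies}
\begin{equation}
\label{equation.stopping}
 \E\|u(\nu_J-\Psi)\|\le6\sqrt{k/m}.
\end{equation}
For $i\le t+\sigma$, let $M_i$ be the image of $\Psi$ under the prefix of length $i$ of the word $b_t\cdots b_1v$. The sequence $(M_i)$ has the same law as $(X_i\Psi)$. By the strong Markov property, we may replace $u$ by $b_{J+t}\cdots b_{J+1}$ in \eqref{equation.stopping}. Deleting the $J$ leftmost letters of this word cannot decrease the norm. Hence
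\[
 \E\|u(\nu_J-\Psi)\|\le\E\|b_t\cdots b_{J+1}(\nu_J-\Psi)\|=\E\|M_{t+\sigma}-M_{t-J}\|.
\]
Next,
\[
 \|M_{t+\sigma}-M_{t-J}\|_2\le\|M_{t+\sigma}-M_{t-L}\|_2+\max_{t-L\le i\le t+\sigma}\|M_i-M_{t-L}\|_2.
\]
So Doob's $L^2$ maximal inequality and \eqref{equation.times} give $\E\|M_{t+\sigma}-M_{t-J}\|_2^2\le9/m$. All $M_i$ with $i\ge t-L$ are supported on the image of $b_t\cdots b_{L+1}$, whose expected size is $\rho(t-L)\le4k$. The Cauchy--Schwarz inequality, applied on this image and then to the expectation, proves \eqref{equation.stopping}.

\smallskip
\emph{Step 3: rounding to integers.}
Let $\mathcal E$ be the event $\|\rho(\sigma)\nu_0-z_0\|\le1/2$. It depends only on $v$, and $\Pr(\mathcal E)\ge1/2$ because $\delta(\sigma)\le1/4$. On $\mathcal E$ we have $\|\rho(\sigma)u\nu_j-uz_j\|\le1/2$ for all $j$.

The vector $u(z_j-z_0)$ is integral with coordinate sum zero. If it is nonzero, its norm is at least $2$, and then $\rho(\sigma)\|u(\nu_j-\nu_0)\|\ge1$ on $\mathcal E$. Apply \eqref{equation.stopping} to a stopping time $J\le L$ and to the time $0$. Since $\rho(\sigma)\le4k$, Markov's inequality gives
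\[
 \Pr\bigl(\mathcal E,\ u(z_J-z_0)\ne0\bigr)\le48k\sqrt{k/m}.
\]
For $1\le i\le2k$, let $J_i$ be the first $j\le L$ with $\dim(V+W_j)\ge\dim V+i$, and let $J_i=L$ if there is none. These are stopping times. The dimension grows by at most one in each step, and $V$ has codimension at most $2k$. So $V+W_L$ is spanned by $V$ and the vectors $z_{J_i}-z_0$. Consequently
\begin{equation}
\label{equation.annihilate}
 \Pr(\mathcal E,\ uV=0,\ uW_L\ne0)\le96k^2\sqrt{k/m}\le\frac1{16k}.
\end{equation}

\smallskip
\emph{Step 4: the new subspace.}
Let $\mathcal F$ be the event that $W_L$ is terminal or has dimension at least $n-k$. Lemma~\ref{lemma.span} and the choice of $L$ give $\Pr(\mathcal F\mid v)\ge1/2$. Hence $\Pr(\mathcal E\cap\mathcal F)\ge1/4$. The word $u$ is independent of $(v,b_1,\ldots,b_L)$. By \eqref{equation.annihilate}, some value $W$ taken by $W_L$ on $\mathcal E\cap\mathcal F$ therefore satisfies
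\[
 \Pr(uV=0,\ uW\ne0)\le\frac1{4k}.
\]
Since $t\ge t_0$, we also have $\Pr(\rk u>r,\ uV\ne0)\le1/(4k)$. Together these give
\[
 \Pr(\rk u>r,\ uW\ne0)\le\frac1{2k}.
\]
If $\dim W\ge n-k$, this is \eqref{equation.admissible} for the subspace $W$. If $W$ is terminal, it says that $\Pr(\rk u>r)\le1/(2k)$, so \eqref{equation.admissible} holds for the subspace $\mathbb R^\Omega$. In both cases \eqref{equation.admissible} holds at time $t$, and hence at time $t+\sigma$. Finally, \eqref{equation.rank} gives
\[
 \rho(t+\sigma)=\E\rk(uv)\le k+\Pr(\rk u>k)\,\rho(\sigma)\le k+2.\qedhere
\]
\end{proof}

\subsection{The length of the code words}
\label{section.proof}

\begin{proof}[Proof of Theorem~\ref{theorem.main}(1)]
If $r=n$, then $\tau=1$. So let $r<n$, which implies $n\ge2$.

Suppose first that $S$ is transitive. Put $k_j=2^jr$, and let $j_0$ be the least index with $k_{j_0}\ge n$. Starting from the $k_{j_0}$-admissible time $0$, apply Proposition~\ref{proposition.halving} with $k=k_{j_0-1},\ldots,k_0$. Since $\sum_{i\le j}\sqrt{k_i}\le4\sqrt{k_j}$ and $p\le1/2$, we obtain an $r$-admissible time $T$ with
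\begin{align*}
 T&\le\sum_{j<j_0}2^{4\beta\sqrt{k_j}}\bigl(np^{-n/2}+p^{-(n-k_j)}\bigr)\\
 &\le p^{-(n-1)}\Bigl(n^2\,2^{4\beta\sqrt n+1-n/2}+\sum_{k\ge1}2^{4\beta\sqrt k+1-k}\Bigr).
\end{align*}
The bracket is bounded by an absolute constant $C_1$. By \eqref{equation.rank} and \eqref{equation.tail}, $\Pr(\tau>jT)\le2^{-j}$ for all $j$. So $\E\tau\le2C_1p^{-(n-1)}$.

Now let $S$ be arbitrary. Suppose that the chain has $e$ transient states and $h$ closed communicating classes, of sizes $n_1,\ldots,n_h$. By \eqref{equation.tail}, we may compute the law of $\tau$ by adding letters on the left, and follow the image of $\Omega$.

Among any $j\ge1$ transient states, one is at distance at most $e-j+1$ from the closed classes. Indeed, a shortest path from the nearest of the $j$ states avoids the others. Apply Lemma~\ref{lemma.run} to the action on subsets with at most $j$ transient states. It shows that the number of transient states in the image drops below $j$ in expected time at most $2p^{-(e-j+1)}$. So the image lies in the closed classes after expected time at most $4p^{-e}\le4p^{-(n-1)}$.

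We then wait, for each closed class in turn, for a factor that has minimal rank on that class. The rank of the resulting word is the sum of these minimal ranks, and no word has smaller rank. By the transitive case and $n_i\le n-h+1$, the additional expected time is at most
\[
 2C_1\sum_{i=1}^hp^{-(n_i-1)}\le2C_1h\,p^{-(n-h)}\le2C_1p^{-(n-1)}.
\]
This bounds $\E\tau$. Markov's inequality gives $\Pr(\tau>\lceil2\E\tau\rceil)\le1/2$, and the tail bound follows from \eqref{equation.tail}.
\end{proof}

\subsection{Mixing times}
\label{section.mixing}

Let $t_{\mathrm{mix}}(\varepsilon)$ be the first time at which a chain is within total variation distance $\varepsilon$ of stationarity from every starting state.

\begin{theorem}
\label{theorem.mixing}
Suppose that the minimal left ideals of $S$ have at most $n$ elements, and that $\mathcal M(S,A)$ is aperiodic. Then $\mathcal M(S,A)$ and $\mathcal M(\KR(S,A))$ satisfy
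\[
 t_{\mathrm{mix}}(e^{-c})\le C'(1+c)\,p^{-(n-1)}\qquad(c>0),
\]
where $C'$ is an absolute constant.
\end{theorem}

The hypotheses hold if $S$ is transitive and $K(S)$ is left zero. In that case $uv=u$ for all $u\in K(S)$ and $v\in S$, so $K(S)$ consists of the $n$ constant maps and the walk on it is aperiodic. They also hold for every aperiodic walk whose state space $\Omega$ is itself a minimal left ideal, whatever the subgroups of $K(S)$ are. Section~\ref{section.ladder} shows that the order $p^{-(n-1)}$ is optimal.

\begin{proof}
For a chain on a set $Z$, let $\bar d_Z(t)$ be the largest total variation distance between its laws at time $t$ from two starting states. This function is submultiplicative and bounds the distance to stationarity \cite[Section~4.4]{LPW}. Let $\widehat\Lambda$ be a minimal left ideal of $\KR(S,A)$. Its image $\Lambda$ is a minimal left ideal of $S$. By \eqref{equation.KR},
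\[
 \bar d_{\widehat\Lambda}(t+t')\le\Pr(\tau>t)+\bar d_\Lambda(t').
\]
In view of Theorem~\ref{theorem.main}, it suffices to find $t'=O(p^{-(n-1)})$ with $\bar d_\Lambda(t')\le1/4$.

By the Rees theorem, the sets $u\Lambda$ with $u\in K(S)$ partition $\Lambda$ into groups of a common size $g$. If $g=1$, then $\bar d_\Lambda(t')\le\Pr(\tau>t')$ and we are done.

If $g\ge2$, there are at most $n/2$ blocks, and letters send blocks onto blocks. By Proposition~\ref{proposition.formula}, the stationary distribution $\pi$ on $\Lambda$ is constant on each block. On some block its value is at least $1/n$, and every block is reached from that one in at most $n/2-1$ steps. Hence
\[
 \pi_zx_a\ge\phi:=p^{n/2}/n\qquad(z\in\Lambda,\ a\in A).
\]
We finish with a standard Dirichlet form argument. For $B\subseteq\Lambda$, put $f_t(z)=\Pr(X_tz\in B)$ and $F(t)=\sum_z\pi_zf_t(z)^2\in[0,1]$. Then
\[
 F(t)-F(t+1)=\sum_{z,a}\pi_zx_a\bigl(f_t(az)-f_{t+1}(z)\bigr)^2.
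\]
By Wielandt's bound for primitive matrices, there is a path of length exactly $h=n^2$ from a fixed $z_0\in\Lambda$ to any $z\in\Lambda$. Cauchy--Schwarz along this path gives
\[
 \bigl(f_t(z)-f_{t+h}(z_0)\bigr)^2\le\frac h\phi\bigl(F(t)-F(t+h)\bigr).
\]
Let $m=\lceil64h/\phi\rceil$. For some $t\le mh$ we have $F(t)-F(t+h)\le1/m$, and then $\max f_t-\min f_t\le1/4$. This oscillation is nonincreasing in $t$, and $B$ was arbitrary. So $\bar d_\Lambda(mh)\le1/4$. Finally, $mh\le65n^5p^{-n/2}\le65n^52^{1-n/2}p^{-(n-1)}$.
\end{proof}

\section{Examples}
\label{section.examples}

We first show that Theorems~\ref{theorem.main} and~\ref{theorem.mixing} are sharp. We then show that the condition on minimal left ideals in Theorem~\ref{theorem.mixing} cannot be dropped.

\subsection{A ladder}
\label{section.ladder}

As in Gusev's automata~\cite{Gusev}, synchronization here requires one particular factor of length $n-1$. We use parity in place of a sink, which makes the chain irreducible. Let $n\ge2$ and $\Omega=\{0,\ldots,n-1\}$, and put
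\[
 a(i)=\min(i+1,n-1),\qquad
 b(i)=\begin{cases}1&\text{if $i$ is even,}\\0&\text{if $i$ is odd,}\end{cases}
\]
with $x_a=p$ and $x_b=1-p$. The chain is irreducible, and the loop at $n-1$ makes it aperiodic.

The word $a^{n-1}$ acts as a constant. A word without this factor, applied to $0$ or $1$, never uses the loop. It changes the parity at every step and so does not merge $0$ and $1$. Thus $\tau$ is the waiting time for the factor $a^{n-1}$. The absence of this factor at a given position is a decreasing event in the set of positions of the letter $a$. Harris's correlation inequality therefore gives
\[
 \Pr(\tau>t)\ge(1-p^{n-1})^t.
\]
This completes the proof of Theorem~\ref{theorem.main}.

Here $K(S)$ consists of the constant maps, so $\mathcal M(S,A)$ is the chain on $\Omega$. Moreover,
\[
 \Pr(X_t0\equiv t\bmod2)-\Pr(X_t1\equiv t\bmod2)=\Pr(\tau>t).
\]
From one of the states $0$ and $1$, the distance to stationarity is thus at least $\frac12(1-p^{n-1})^t$. The same holds for $\mathcal M(\KR(S,A))$, which lumps onto this chain.

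\subsection{Edge colorings of the four-dimensional cube}

For the second example we need a permutation whose sign depends on four bits jointly, although the image of each point depends on only three of them. The role of $K_{3,3}$ below comes from the known connection between Pfaffian graphs and signs of edge colorings~\cite{NT}.

\begin{lemma}
\label{lemma.cube}
There are a map $d\colon\{1,\ldots,12\}\to\{1,\ldots,4\}$ and permutations $P_\xi\in\mathfrak S_{12}$, for $\xi\in\{0,1\}^4$, such that:
\begin{enumerate}
\item $P_\xi(j)$ does not depend on the coordinate $\xi_{d(j)}$;
\item $P_{0000}$ is the identity, and $P_\xi$ is odd exactly when $\xi=1111$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ take each value three times. Replace each edge of the cube $\{0,1\}^4$ in direction $i$ by three parallel edges indexed by $d^{-1}(i)$. Given a proper edge coloring of this multigraph with $12$ colors, let $P_\xi(j)$ be the color of the edge with index $j$ at $\xi$. Then (1) holds. Call $\prod_\xi\operatorname{sgn}P_\xi$ the sign of the coloring. We construct two colorings with opposite signs.

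Let $g_i$ be the bitwise sum modulo $2$ of $i$ and $\lfloor i/2\rfloor$. Then $g_0,\ldots,g_{15}$ is the Gray code, a Hamiltonian cycle of the cube. Add the three cube edges
\[
 g_0g_3=\{0000,0010\},\qquad g_1g_6=\{0001,0101\},\qquad g_2g_{13}=\{0011,1011\}.
\]
The result is a spanning subdivision of $K_{3,3}$ with sides $\{g_0,g_2,g_6\}$ and $\{g_1,g_3,g_{13}\}$. Its nine paths all have odd length.

Index each side by $\mathbb Z/3$, and identify three of the colors with $\mathbb Z/3$. Consider the path from vertex $i$ of the first side to vertex $j$ of the second. Give the color $i+j$ to one copy of each odd-numbered edge, and the other two colors to two copies of each even-numbered edge. This properly colors a $3$-regular spanning subgraph. The remaining edges form a $9$-regular bipartite multigraph, which we color with the other nine colors by K\H onig's theorem.

For the second coloring, apply along each path a permutation of $\mathbb Z/3$ that sends $i+j$ to $i-j$. A path has an even number of interior vertices, so their sign changes cancel. At vertex $i$ of the first side, the colors undergo the transposition $c\mapsto2i-c$. At vertex $j$ of the second side, they undergo the even permutation $c\mapsto c-2j$. The sign of the coloring is therefore multiplied by $(-1)^3$.

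Choose the coloring of sign $-1$. Exchanging the colors of two parallel edges changes $\operatorname{sgn}P_\xi$ at their two endpoints only. As the cube is connected, such exchanges make $1111$ the only odd vertex. Finally, replace each $P_\xi$ by $P_{0000}^{-1}P_\xi$.
\end{proof}

\subsection{A slowly mixing minimal ideal}

In the limit formula \cite[Corollary~2.33]{RS}, give $\square$ the probability $x_\square$ and each $a\in A$ the probability $(1-x_\square)x_a$. The expression under the limit is then the law of $[X_N]_{\KR}$, where $N$ is independent of the letters and $\Pr(N=j)=x_\square(1-x_\square)^j$ for $j\ge0$. Denote this law by $\Psi^{(x_\square)}$.

\begin{theorem}
\label{theorem.slow}
There is a $\kappa>0$ such that, for infinitely many $n$, some transitive semigroup $(S,A)$ on $n$ points with four equally likely generators has the following properties.
\begin{enumerate}
\item The chain $\mathcal M(S,A)$ is aperiodic, and $t_{\mathrm{mix}}(1/4)\ge\exp(\kappa n^{4/3})$.
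\item If $x_\square>\exp(-\kappa n^{4/3})$, then $\Psi^{(x_\square)}$ has total variation distance more than $1/4$ from its limit as $x_\square\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q$ be a positive multiple of $6$. The numbers
\[
 (q_1,q_2,q_3,q_4)=(q+1,\,q+2,\,q+3,\,q+5)
\]
are pairwise coprime. With $d$ as in Lemma~\ref{lemma.cube}, put $Q=q_1q_2q_3q_4$, $Q_j=Q/q_{d(j)}$ and
\[
 \Omega=\{(j,y)\mid1\le j\le12,\ y\in\mathbb Z/Q_j\}.
\]
Then $n\le96q^3$ and $Q-2\ge q^4$. So $4^{Q-2}\ge\exp(\kappa n^{4/3})$ for an absolute $\kappa>0$.

For $y\in\mathbb Z$, let $P(y)=P_\xi$, where $\xi_i=1$ if and only if $y\equiv-1\pmod{q_i}$. By Lemma~\ref{lemma.cube}, $P(y)(j)$ depends only on $y$ modulo $Q_j$. Also $P(0)$ is the identity, and $P(y)$ is odd exactly when $y\equiv-1\pmod Q$. Define maps on $\Omega$ by
\[
 a(j,y)=(j,y+1),\qquad b_\gamma(j,y)=\bigl(\gamma P(y)(j),0\bigr)\quad(\gamma\in\mathfrak S_{12}).
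\]
Let $A=\{a,b_{\mathrm{id}},b_{\gamma_1},b_{\gamma_2}\}$, where $\gamma_1,\gamma_2$ generate the alternating group. The maps $a^yb_\gamma$, for $y\in\mathbb Z/Q$ and $\gamma\in\mathfrak S_{12}$, are distinct and satisfy
\[
 a\cdot a^yb_\gamma=a^{y+1}b_\gamma,\qquad b_{\gamma'}\cdot a^yb_\gamma=b_{\gamma'P(y)\gamma}.
\]
Since $P(-1)$ is odd, $S$ acts transitively on the set $\Lambda$ of these maps. As $b_{\mathrm{id}}\in\Lambda$, it follows that $\Lambda$ is a minimal left ideal of $S$. The walk on $\Lambda$ has a loop at $b_{\mathrm{id}}$, so it is aperiodic. The maps in $\Lambda$ send any point of $\Omega$ to any other, so $S$ is transitive on $\Omega$.

Call $a^yb_\gamma$ odd if $\gamma$ is odd. Multiplying $\gamma$ on the right by a fixed transposition is an automorphism of the walk. So the odd elements have stationary mass $1/2$. On the other hand, $wb_{\mathrm{id}}$ can be odd only if the word $w$ contains the factor $a^{Q-1}$. Hence
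\[
 \Pr(X_tb_{\mathrm{id}}\text{ is odd})\le t\,4^{1-Q}.
\]
This is less than $1/4$ for $t<4^{Q-2}$, which proves (1).

For (2), the event that $X_Nb_{\mathrm{id}}$ is odd depends only on $[X_N]_{\KR}$. Its probability tends to $1/2$ as $x_\square\to0$, because the walk on $\Lambda$ is irreducible and aperiodic. But this probability is at most $4^{1-Q}\,\E N\le4^{1-Q}/x_\square$, which is less than $1/4$ whenever $x_\square>4^{2-Q}$.
\end{proof}

In these examples every letter other than $a$ lies in $K(S)$. The series \eqref{equation.formula} for $\mathcal M(S,A)$ and $\mathcal M(\KR(S,A))$ therefore has error only $4^{-t}$ after the words of length at most $t$.

\end{document}
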